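\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[a4paper,margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{cons}[thm]{Construction}

\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\A{\mathbb{A}}
\newcommand\Pj{\mathbb{P}}
\newcommand\y{\mathsf{y}}
\newcommand\id{\mathrm{id}}
\newcommand\vac{\mathrm{vac}}
\newcommand\dd{\mathrm{d}}
\newcommand\cC{\mathcal{C}}
\newcommand\cO{\mathcal{O}}
\newcommand\cE{\mathcal{E}}

\title{A complete ZW calculus on Fock space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Hadzihasanovic's ZW calculus is complete for two-level systems over any commutative ring. Complete calculi are now known in every finite dimension, but for the bosonic Fock space only fragments have been axiomatised. We prove that the ZW generators on Fock space, with auxiliary generators that remove factorial weights, have a finite complete axiomatisation over every field. More generally, this holds over every commutative ring that has positive characteristic or contains $\Q$. The rules are finitely many equations between string diagrams, together with four rules for ring labels. No formal sums, induction principle or passage to the limit is needed. Over an arbitrary commutative ring, the same rules are complete for all finite dimensions at once.
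\end{abstract}

\noindent\emph{In this paper:}
\begin{itemize}
\item[$\triangleright$] We define the calculus, identify the maps that it represents, and state the completeness theorem. --- \emph{Section \ref{sec:calculus}}
\item[$\triangleright$] We show that finitely many equations suffice to add diagrams and to manipulate them as power series. Then, we list the rules. --- \emph{Section \ref{sec:rules}}
\item[$\triangleright$] We derive division by monic polynomials and Hensel's lemma for diagrams, and deduce completeness in positive characteristic. --- \emph{Sections \ref{sec:derived} and \ref{sec:positive}}
\item[$\triangleright$] In characteristic zero, we prove a Poincar\'e lemma for diagrams interpreted as $0$, and use it to show that they are provably $0$. --- \emph{Section \ref{sec:zero}}
\end{itemize}

\section{From qubits to Fock space}\label{sec:calculus}

The main theorem of \cite[Section 5.2]{Had} presents the PROP of linear maps between tensor powers of $R\oplus R$, for every commutative ring $R$. Section 5.3 of that thesis extends the generators to $d$ levels and to the bosonic oscillator, and leaves completeness open.

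The finite-dimensional problem is now well understood. Wang treated two levels over commutative semirings \cite{Wang}. Over $\mathbb C$, Po\'or et al.\ gave a complete calculus for each $d$ \cite{Poor}, and de Visme and Vilmart gave complete and minimal ZW calculi, including one for mixed dimensions \cite{dVV}. Their rules depend on the dimensions. On Fock space, de Felice et al.\ gave a partial axiomatisation, and a theorem that lifts an equation once it has been proved in all large finite dimensions \cite{dF}. Completeness is known for the Gaussian fragment \cite{SYG} and for linear optics with finite sources and detectors \cite{Heu}. We allow the nonlinear $Z$ copy map as well, with no bound on the number of particles.

Let $R$ be a commutative ring and $V:=R[y]$, so that $V^{\otimes n}=R[y_1,\dots,y_n]$.

\begin{dfn}
A \emph{diagram} over $R$ is a morphism of the free PROP on the following generators, which we list with their interpretations. Here $[\cdot]$ is $1$ or $0$ as the condition holds or fails.
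\[
\begin{array}{lllll}
u:0\to1, & 1\mapsto 1, &\qquad& \y:0\to1, & 1\mapsto y,\\
\mu:2\to1, & y^j\otimes y^k\mapsto y^{j+k}, && w:1\to2, & y^k\mapsto\sum_j\binom kj\,y^j\otimes y^{k-j},\\
c:1\to2, & y^k\mapsto y^k\otimes y^k, && e_r:1\to0, & y^k\mapsto r^k\quad(r\in R),\\
\varepsilon:2\to0, & y^j\otimes y^k\mapsto k!\,[j=k],\\
\delta:2\to0, & y^j\otimes y^k\mapsto[j=k], && \sigma:1\to2, & y^k\mapsto\sum_{j\le k} y^j\otimes y^{k-j}.
\end{array}
\]
If $R$ is a $\Q$-algebra, an \emph{extended} diagram may also contain $h:1\to1$, interpreted as $y^k\mapsto y^k/k!$. The \emph{label rules} are, for $r,s\in R$,
\begin{equation}\label{eq:label}
e_r\mu=e_r\otimes e_r,\qquad e_ru=\id_0,\qquad (e_r\otimes e_s)w=e_{r+s},\qquad (e_r\otimes e_s)c=e_{rs}.
\end{equation}
\end{dfn}

For $R=\mathbb C$, put $y^k=\sqrt{k!}\,|k\rangle$. The first seven generators are then the bosonic $W$ bialgebra, the one-particle state, the $Z$ copy map, the labelled $Z$ effects and the cap, normalised as in \cite[Section 5.3]{Had}. There is no cup, since it is not a finite state. The auxiliary generators are $\delta$, $\sigma$ and $h$, and the last makes the other two redundant. We abbreviate
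\begin{gather*}
v:=e_0,\qquad \bar\y:=\delta(\y\otimes\id),\qquad a^\dagger:=\mu(\y\otimes\id),\qquad a:=(\bar\y\otimes\id)w,\\
S:=(\bar\y\otimes\id)\sigma,\qquad L:=(\id\otimes\varepsilon)(c\otimes\id)c .
\end{gather*}
Thus $a^\dagger$ multiplies by $y$, $a$ differentiates, $Sf=(f-f(0))/y$, and $Ly^k=k!\,y^k$.

\begin{dfn}
A \emph{term} is a function $\N^l\to R$ that is a product of a constant, the indicator of a finite system of affine equations with integer coefficients, and factors $r^{k_i}$, $k_i!$ and $\binom{k_i+k_j}{k_i}$. In the extended case we also allow $1/k_i!$. A linear map $V^{\otimes n}\to V^{\otimes m}$ is \emph{hypergeometric} if, for some term $T$ and some $C\in\N$, it is
\[
y^\alpha\mapsto\sum_{|\beta|+|\gamma|\le C(|\alpha|+1)}T(\alpha,\beta,\gamma)\,y^\beta .
\]
\end{dfn}

Inequalities can be expressed in a term with slack variables, and we use them freely.

\begin{prop}[Universality]\label{prop:univ}
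The interpretations of diagrams are exactly the hypergeometric maps, and these are closed under sums.
\end{prop}
\begin{proof}
The generators are hypergeometric. So are composites and tensor products: include the old bounds among the equations, and sum over the intermediate indices.

Conversely, from $y^\alpha$ we produce $y^\alpha\otimes y^{C(|\alpha|+1)}$ with $c,\mu,\y,u$. We split the last factor with $\sigma$ into $\beta$, $\gamma$ and a remainder. Indices are copied by $c$ and discarded by $e_1$, and an equation is tested by forming its two sides and applying $\delta$. The weights $r$, $r^k$, $k!$, $1/k!$ come from $e_r\y$, $e_r$, $e_1L$, $e_1h$. A binomial comes from applying $w$ to $y^{k_i+k_j}$ and testing one output against $k_i$.

For sums, take terms $T_1,T_2$ whose equations include their bounds. Introduce variables with $b_1+b_2=1$, $\alpha=\alpha_1+\alpha_2$ and $\beta=\beta_1+\beta_2$. In $T_i(\alpha_i,\beta_i,\gamma_i)$, multiply the constant part of each equation by $b_i$, and replace the constant factor $r$ by $r^{b_i}$. Multiply also by $\sum_j(-1)^j[j\le|\alpha_i|][j+b_i\le1]$, which is $1$ if $b_i=1$ and $[\alpha_i=0]$ if $b_i=0$. When $b_i=0$, all the variables of $T_i$ are forced to vanish and its value is $1$. So the product of the two modified terms represents the sum.
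\end{proof}

Let $V_d\subseteq V$ be the span of $1,\dots,y^{d-1}$. An equation is \emph{valid} if its sides have the same interpretation.

\begin{thm}[Completeness on Fock space]\label{thm:main}
There are a finite set $E$ of equations between diagrams, valid over $\Z$, and a finite set $E'\supseteq E$ of equations between extended diagrams, valid over $\Q$, with labels in $\{0,\pm1\}$ and with the following properties. Let $R$ be a commutative ring.
\begin{enumerate}[label=(\alph*)]
\item There are diagrams $p_d$, interpreted as the projections onto $V_d$, such that $E$ and the label rules prove every valid equation $f(p_{d_1}\otimes\dots\otimes p_{d_n})=g(p_{d_1}\otimes\dots\otimes p_{d_n})$ over $R$. Every linear map between tensor products of the $V_d$ is represented by a diagram.
\item If $R$ has positive characteristic, $E$ and the label rules prove every valid equation between diagrams over $R$.
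\item If $R$ is a $\Q$-algebra, $E'$ and the label rules prove every valid equation between extended diagrams over $R$.
\end{enumerate}
\end{thm}

The case $d=2$ of (a) covers the PROP of $R$-bits axiomatised in \cite{Had}. The substance is in (b) and (c).

The proof does not use a normal form. Instead, we treat diagrams modulo the rules as a ring of functions, and do geometry with it. Several of the ideas come from elsewhere. Adding diagrams through controlled versions is a technique from the ZX calculus \cite{JPV}. The use of holonomic modules for hypergeometric identities is due to Zeilberger \cite{Zei}; see \cite{BLS} for decision procedures for binomial sums. The closest precedent for (c) is Ayoub's relative version of the Kontsevich--Zagier conjecture \cite{Ayo15,Ayo19}, which describes the relations between termwise integrals of algebraic series. It suggested our strategy, although we do not use it. The sheaf theory in Section \ref{sec:zero} is modelled on Tate's \cite{Tate} and on Serre's GAGA.

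\section{Sums, operations and the rules}\label{sec:rules}

We build $E$ and $E'$ as we go. To \emph{impose} a valid identity between hypergeometric maps is to choose diagrams for the maps by Proposition \ref{prop:univ}, and to add the resulting equation. We shall do so finitely many times. The two lemmas of this section show that certain infinite families of equations have a finite cost. They hold with or without $h$.

\begin{lem}[Sums]\label{lem:sums}
There is a construction $(f,g)\mapsto f+g$ on diagrams, interpreted as the sum, with the following property. Every finite set of valid equations with labels in $\{0,\pm1\}$ is contained in another such set, modulo which, together with the label rules, $+$ makes the hom-sets abelian groups and makes $\circ$ and $\otimes$ biadditive, for every $R$.
\end{lem}
\begin{proof}
Let $f*g$ be convolution: split each input with $w$, apply $f\otimes g$, and merge the outputs with $\mu$. Impose $vu=\id_0$ and the commutative monoid and comonoid laws for $(\mu,u)$ and $(w,v)$. Then $\vac:=u^{\otimes m}v^{\otimes n}$ is a unit for $*$.

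Let $\rho:1\to1$ be reduction modulo $y^2-y$. A \emph{family} $n\to m$ is a diagram $F:n\to m+1$ with $(\id\otimes\rho)F=F$. We call its last output the \emph{control}, write $z$ for the variable there, and think of $F$ as depending on $z\in\{0,1\}$. Families are composed and tensored by multiplying their controls with $\rho\mu$. Impose that $\rho$ is idempotent, that $(\rho\mu,u)$ is a commutative monoid on its image, and that $z\mapsto0$, $z\mapsto1$, $z\mapsto1-z$ are monoid maps. Then families form a PROP, these substitutions are monoidal functors, and each diagram $f$ gives a constant family $f\otimes u$.

We define a family $f^z$, interpreted as $(1-z)\vac+zf$, by recursion on an expression for $f$. Choose such families for $\id$ and for $\y,\varepsilon,\delta,\sigma,h$. If $\gamma$ is the swap or one of $u,\mu,w,c,e_r$, and has $n$ inputs, put $\gamma^z:=\gamma\circ(\id^z)^{\otimes n}$. Extend to composites and tensor products. Impose that $\id^z$ is idempotent and is absorbed on each wire of each $\gamma^z$; for $e_r$ this is automatic. Then $f\mapsto f^z$ respects the axioms of PROPs. It also respects the label rules, since the controlled version of such a rule is the same rule precomposed with copies of $\id^z$.

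Put $[f,g]:=f^{1-z}*g^z$. We claim that finitely many equations imply, for all diagrams,
\begin{gather}
f^z|_{z=1}=f,\qquad f^z|_{z=0}=\vac,\label{eq:c1}\\
[f,g][f',g']=[ff',gg'],\qquad [f,g]\otimes[f',g']=[f\otimes f',g\otimes g'],\qquad [f,f]=f,\label{eq:c2}\\
(f^z)^{z'}=(\id\otimes c)f^z.\label{eq:c3}
\end{gather}
The first identity of \eqref{eq:c2} follows once we impose $qw\mu q=q$ for $q:=\id^{1-z}\otimes\id^z$. The second is a permutation of wires. Impose the remaining identities for the unlabelled generators, $\id_0$, $\id$ and the swap. For $e_r$ they follow from the case of $\id$ and the first two label rules. Then \eqref{eq:c1} and $[f,f]=f$ follow by induction.

For \eqref{eq:c3}, suppose that it holds for $f$ and $g$. After absorbing copies of $\id^{z'}$, each side of \eqref{eq:c3} for $fg$ is $(f^z\otimes\id)g^z$ followed by a diagram $2\to2$ on the two controls. These two diagrams do not depend on $f$ or $g$, and both send $p\otimes p'$ to $(\rho(pp'))(zz')$ for $p,p'$ in the image of $\rho$. Impose their equality on that image. Tensor products are treated in the same way.

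Now take the given equations, those imposed so far, and the five imposed below. For each of them, $l=r$, add $l^z=r^z$. By \eqref{eq:c3}, the controlled versions of the added equations are derivable. Hence $f\mapsto f^z$ respects provable equality, and so does
\[
f+g:=(\id\otimes\Sigma)[f,g],
\]
where $\Sigma$ is a diagram for the effect $p\mapsto p(0)+p(1)$. Biadditivity follows from \eqref{eq:c2}.

It remains to prove the group laws. Given $f_1,f_2,f_3$, form $F:=f_1^{z_1}*f_2^{z_2}*f_3^{z_3}$ with three separate controls. By \eqref{eq:c1}, $f_i=(\id\otimes\chi_i)F$, where $\chi_i$ evaluates at the $i$-th unit vector. Write $0$ and $-1$ for the scalars $e_0\y$ and $e_{-1}\y$. By biadditivity, associativity, commutativity and the laws $f_1+0f_2=f_1$, $0f_1=0f_2$, $f_1+(-1)f_1=0f_1$ follow from the same five laws for $\chi_1,\chi_2,\chi_3$. We impose these.
\end{proof}

So we may impose identities that involve sums. The \emph{kernel} of a linear map $f:V^{\otimes n}\to V^{\otimes m}$ is the series
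\[
\sum_\alpha f(y^\alpha)\,x^\alpha\ \in\ R[y_1,\dots,y_m][[x_1,\dots,x_n]].
\]
Accordingly, we call the inputs of a diagram its \emph{formal variables} and the outputs its \emph{polynomial variables}.

\begin{dfn}
An \emph{operation} is an assignment $\theta(f)=\theta^+(f\otimes\id_l)\theta^-$, for fixed diagrams $\theta^-:n'\to n+l$ and $\theta^+:m+l\to m'$. It also acts on diagrams with further inputs and outputs, which it leaves untouched; we call these \emph{spectators}.
\end{dfn}

Composites of operations are operations, and operations on disjoint sets of variables commute. Let $g_C$ be a diagram for
\[
y^{\alpha'}\mapsto\sum_{|\alpha|\le C(|\alpha'|+1)}y^\alpha\otimes y^\alpha\otimes y^{\alpha'}.
\]
For a continuous linear operator $\theta$ on kernels, let $\theta^\sharp$ send $y^\beta\otimes y^\alpha\otimes y^{\alpha'}$ to the coefficient of $x^{\alpha'}$ in $\theta(x^\alpha y^\beta)$. If $\theta^\sharp$ is hypergeometric and vanishes for $|\alpha|>C(|\alpha'|+1)$, then $\theta$ is represented by the operation with $\theta^-=g_C$ and $\theta^+=\theta^\sharp$. All the operators named in the rules below meet this criterion.

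\begin{lem}[Operations]\label{lem:ops}
Suppose that a finite sum of operations $\sum_i\theta_i$ vanishes on all kernels. Then finitely many valid equations imply $\sum_i\theta_i(f)=0$ for every diagram $f$, with any number of spectators.
\end{lem}
\begin{proof}
Choose $C$ so that each $\theta_i^-(y^{\alpha'})$ has degree at most $C(|\alpha'|+1)$. Let $k_i$ send $y^\alpha\otimes y^{\alpha'}$ to the coefficient of $y^\alpha$, in the first $n$ outputs, of $\theta^-_i(y^{\alpha'})$. This map is hypergeometric. Impose $\theta_i^-=(\id\otimes k_i)g_C$. Sliding $k_i$ past $f$ gives
\[
\theta_i(f)=\theta_i^+(\id\otimes k_i)(f\otimes\id)g_C .
\]
The interpretation of $\theta_i^+(\id\otimes k_i)$ is $\theta_i^\sharp$. So $\sum_i\theta_i^+(\id\otimes k_i)=0$ is valid, and we impose it.
\end{proof}

\subsection*{List of rules}

The set $E$ is obtained by imposing (R1)--(R4) through Lemmas \ref{lem:sums} and \ref{lem:ops}. For $E'$ we add (R5) and (R6). An identity with a variable diagram $f$ is an identity between operations.

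\begin{enumerate}[label=\textbf{(R\arabic*)},leftmargin=*]
\item \emph{Evaluation.} The maps $w$ and $c$ are monoid homomorphisms, $(\sigma,v)$ is a cocommutative comonoid, and
\begin{gather*}
w\y=\y\otimes u+u\otimes\y,\qquad c\y=\y\otimes\y,\qquad e_1\y=\id_0,\\
\sigma u=u\otimes u,\qquad \sigma a^\dagger=(a^\dagger\otimes\id)\sigma+u\otimes a^\dagger,\qquad \delta(a^\dagger\otimes a^\dagger)=\delta,\\
\varepsilon(a^\dagger\otimes\id)=\varepsilon(\id\otimes a),\qquad \delta(u\otimes\id)=\delta(\id\otimes u)=\varepsilon(u\otimes\id)=v.
\end{gather*}

\item \emph{Substitution.} The \emph{basic substitutions} identify two variables of the same sort (by $\mu$ or $\sigma$), introduce a dummy variable (by $u$ or $v$), or are
\[
y\mapsto y_1+y_2,\quad y\mapsto y_1y_2,\quad y\mapsto r,\quad y\mapsto x,\qquad x\mapsto x_1+x_2,\quad x\mapsto0,\quad x\mapsto xy .
\]
The first three displayed are postcomposition with $w$, $c$ and $e_r$. Consider the two-sorted algebraic theory of a commutative $R$-algebra $A$, an $A$-module $M$, and a linear map $\iota:M\to A$ with $\iota(x)x'=\iota(x')x$. As a PROP it is presented by its axioms, a cocommutative comonoid on each sort, and the equations making each function symbol a comonoid homomorphism \cite{Bur}. We impose these equations, read contravariantly, on the basic substitutions. Those involving arbitrary constants are the label rules, and the others are finite in number.

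\item \emph{Division.} For a variable $\xi$ of either sort, let $S_\xi$ represent $f\mapsto(f-f|_{\xi=0})/\xi$, where $S_y$ is postcomposition with $S$. With products as in Proposition \ref{prop:subst} below,
\begin{gather*}
S_\xi(\xi f)=f,\qquad \xi S_\xi f=f-f|_{\xi=0},\\
(1-x)\cdot e_1=1,\qquad (1-xy)\cdot\id=1,\qquad (y_1-y_2)\cdot\sigma f=y_1f(y_1)-y_2f(y_2).
\end{gather*}

\item \emph{Inverses.} Let $y,y',z,y_1,y_2$ be polynomial variables. The following operations are invertible:
\begin{align}
f(x;y,y')&\mapsto f(x;y-xyy',y'),\label{eq:i1}\\
f(x;y)&\mapsto f(x;y-xy^2),\label{eq:i2}\\
(q,f,g)&\mapsto(yz-1)q(y,z)+f(y)+zg(z),\label{eq:i3}\\
(f,g)&\mapsto f(x^2)+xg(x^2).\label{eq:i4}
\end{align}
Moreover, $f(x_1,x_2)\mapsto f(xy_1,xy_2)$ has a left inverse.

The inverses are as follows. Those of \eqref{eq:i1} and \eqref{eq:i2} fix $1$, commute with multiplication by $x$ and $y'$, and send $y^k$, $k\ge1$, respectively to
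\[
\sum_j\binom{j+k-1}{j}(xy')^jy^k,\qquad\sum_j\left(\binom{2j+k-1}{j}-\binom{2j+k-1}{j-1}\right)x^jy^{j+k}.
\]
That of \eqref{eq:i3} comes from $(yz)^k=1+(yz-1)\sum_{j<k}(yz)^j$, and that of \eqref{eq:i4} separates even and odd exponents. The left inverse sends $x^ky_1^iy_2^j$ to $[k=i+j]\,x_1^ix_2^j$.

\item \emph{Differentiation.} We impose
\[
hL=Lh=\id,\quad \delta=\varepsilon(h\otimes\id),\quad\sigma=(L\otimes L)wh,\quad hS=ah,\quad aa^\dagger=a^\dagger a+\id .
\]
Let $\partial_y$ be postcomposition with $a$, and $\partial_x$ precomposition with $La^\dagger h$. We impose $\partial_\xi\xi=1$ and the chain rule for each basic substitution; for $y\mapsto r$ there is nothing to impose. We also impose that $1+\partial_y$ has the inverse $\sum_j(-\partial_y)^j$, and that
\[
\partial_y\!\int_0^y\! f=f,\qquad\int_0^y\!\partial_yf=f-f|_{y=0},\qquad\partial_x(e_1h)=e_1h,\qquad(e_1h)\cdot(e_{-1}h)=1 .
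\]

\item \emph{Ladder equations.} In this rule, let $x,\partial_x$ act on an input by precomposition with $a,a^\dagger$, and let $y,\partial_y$ act on an output by postcomposition with $a^\dagger,a$. We call this the \emph{ladder action} of the Weyl algebra. For each pair
\[
\begin{array}{c|ccccccc}
\gamma&u&\mu&w&c&\varepsilon&\id&\text{swap}\\\hline
\varphi&0&(x_1+x_2)y&x(y_1+y_2)&xy_1y_2&x_1x_2&xy&x_1y_2+x_2y_1
\end{array}
\]
and each variable $\xi$ of $\gamma$, we impose $(\partial_\xi-\partial\varphi/\partial\xi)\gamma=0$. We also impose $(\partial_x\partial_y-1)h=0$ and $(x\partial_x-y\partial_y)h=0$. These equations are valid because the ladder action is the usual action on $\sum_\alpha\gamma(y^\alpha)x^\alpha/\alpha!$. This series is $e^\varphi$ in the table, and $\sum_k(xy)^k/k!^2$ for $h$.
\end{enumerate}

\section{Derived rules and rings of diagrams}\label{sec:derived}

From now on, diagrams are taken modulo the label rules and $E$, or $E'$ in the extended case.

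\begin{lem}[States]\label{lem:states}
The calculus is $R$-linear, and the interpretation is a bijection from diagrams $0\to m$ to $R[y_1,\dots,y_m]$.
\end{lem}
\begin{proof}
By (R1) and \eqref{eq:label}, $r\mapsto e_r\y$ is a ring homomorphism into the scalars. The same rules, by induction on the exponents, rewrite a generator applied to a monomial state as the correct linear combination of monomial states. For $h$, use $hL=\id$. Apply this to each generator of a diagram in turn.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Put $p_d:=\sum_{k<d}(a^\dagger)^kuvS^k$. Then $f(p_{d_1}\otimes\dots\otimes p_{d_n})$ is the finite sum of the states $f\circ y^\alpha$ composed with the effects $\bigotimes_i vS^{\alpha_i}$, over $\alpha_i<d_i$. By Lemma \ref{lem:states}, this sum depends only on its interpretation. Every matrix is represented by a sum of this form.
\end{proof}

Let $\Lambda$ be $\Z/N$ or $\Q$; in the second case we use extended diagrams. Let $O_{n,m}$ be the module of diagrams $n\to m$ over $\Lambda$. Let $f\cdot g$ be obtained from $f\otimes g$ by identifying corresponding variables. Write $y$ for the element $\y$, and $x$ for its image $\bar\y$ under $y\mapsto x$.

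\begin{prop}[Substitution]\label{prop:subst}
Each $O_{n,m}$ is a commutative algebra over $\Lambda[x_1,\dots,x_n,y_1,\dots,y_m]$. We may substitute arbitrary polynomials for the polynomial variables, and polynomials in the ideal $(x_1,x_2,\dots)$ for the formal variables. Substitution is functorial, is a ring homomorphism, and extends substitution of polynomials. Moreover,
\begin{equation}\label{eq:hadamard}
f(y)-f(y')\ \text{ is divisible by }\ y-y'.
\end{equation}
\end{prop}
\begin{proof}
The free model of the theory in (R2) is $\Lambda[x,y]$ with its ideal $(x)$, since the linear relations between the $x_i$ are generated by the Koszul relations. So the morphisms of the theory are exactly the substitutions described, and (R2) makes them act functorially. The ring laws and multiplicativity follow from the laws of the diagonal and its naturality. The action on the elements $y$, and hence on the elements $x$, is the correct one by (R1). For \eqref{eq:hadamard}, apply (R3) to $f(y+y')$ in the variable $y$, then substitute $y\mapsto y-y'$.
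\end{proof}

We now keep a single formal variable $t$, and write
\[
P_m:=\Lambda[t,y_1,\dots,y_m],\qquad O_m:=O_{1,m},\qquad\widehat P_m:=\Lambda[y_1,\dots,y_m][[t]].
\]
Taking kernels gives a homomorphism $O_m\to\widehat P_m$. By (R3) and Lemma \ref{lem:states}, $t$ is a nonzerodivisor on $O_m$, and $O_m/t=P_m/t$.

\begin{cons}
A \emph{marked algebra} is a finitely generated commutative $\Lambda$-algebra $A$ with an element $t$. A morphism $(A,t)\to(B,t')$ is a homomorphism $\psi$ together with $b\in B$ such that $\psi(t)=bt'$. Unless we say otherwise, $b=1$. Choose a presentation $A=P_m/\mathfrak a$ and put
\[
A^\dagger:=O_m/\mathfrak aO_m .
\]
A morphism lifts to a substitution $t\mapsto tq$, $y_i\mapsto q_i$, where $q$ lifts $b$. Two lifts induce the same map $A^\dagger\to B^\dagger$, by \eqref{eq:hadamard} applied to $f(ty_0;y_1,\dots,y_m)$. So $A^\dagger$ is independent of the presentation and functorial. It has a natural map to the $t$-adic completion $\widehat A=\widehat P_m/\mathfrak a\widehat P_m$, and $(A/\mathfrak b)^\dagger=A^\dagger/\mathfrak bA^\dagger$. In particular, $(-)^\dagger$ preserves finite products.
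\end{cons}

\begin{lem}[Reduction]\label{lem:reduction}
If $A^\dagger\to\widehat A$ is injective for all marked algebras $A$, then the calculus is complete over every $\Lambda$-algebra $R$.
\end{lem}
\begin{proof}
By additivity, it suffices to show that a diagram $f$ over $R$ with interpretation $0$ is $0$. We may assume that $f$ has one input: merge inputs with the left invertible operation of (R4), or tensor with $v$ if there are none. Pull the labelled effects to the end, so that $f=(\id_m\otimes e_{r_1}\otimes\dots\otimes e_{r_k})f_0$ with $f_0\in O_{m+k}$. Let $\mathfrak a$ be the kernel of the map $\Lambda[z_1,\dots,z_k]\to R$, $z_i\mapsto r_i$, and let $A:=P_{m+k}/\mathfrak aP_{m+k}$. Then $\widehat A$ embeds in $R[y][[t]]$, so $f_0$ vanishes in $\widehat A$. By hypothesis $f_0=\sum_jq_jf_j$ with $q_j\in\mathfrak a$. The $e_{r_i}$ are multiplicative, and they send each $q_j$ to $0$ by Lemma \ref{lem:states}. Hence $f=0$.
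\end{proof}

The next two lemmas obtain statements about polynomials of every degree from our finite list.

\begin{lem}[Division]\label{lem:division}
If $g\in A[y]$ is monic of degree $d$, every element of $A[y]^\dagger$ is uniquely $gq+\sum_{i<d}r_iy^i$ with $q\in A[y]^\dagger$ and $r_i\in A^\dagger$. Consequently, $B^\dagger=B\otimes_AA^\dagger$ for every finite $A$-algebra $B$.
\end{lem}
\begin{proof}
By passing to a quotient, it suffices to treat $g=y^d+b_1y^{d-1}+\dots+b_d$, where $A$ is a polynomial ring and the $b_i$ are among its polynomial variables. By (R3), $S_y^d$ is surjective, and its kernel consists of the sums $\sum_{i<d}r_iy^i$, with unique $r_i$. So we must show that the operator $S_y^d\circ g=1+\sum_ib_iS_y^i$ is invertible.

For $k(x;b)\in O_{1,d}$, define an operator $T_k$ on $A[y]^\dagger$ as follows. Split the output $y$ with $\sigma$, feed one branch into $k$, and multiply the outputs of $k$ into the outputs $b$. The comonoid laws for $\sigma$ and the monoid laws for $\mu$ give $T_{k\cdot k'}=T_kT_{k'}$ and $T_1=\id$. Also $T_k$ is additive in $k$, $T_x=S_y$, and $T_{b_i}$ is multiplication by $b_i$. Our operator is therefore $T_k$ for $k=1+\sum_ib_ix^i$. This $k$ is a unit: substitute $x\mapsto-\sum_ib_ix^i$ in $(1-x)\cdot e_1=1$.

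A finite algebra is a quotient of an iterated extension by roots of monic polynomials, which gives the last claim.
\end{proof}

An \emph{\'etale neighbourhood} of $A$ is an \'etale map $A\to B$ with $A/t\cong B/t$. An \'etale $A$-algebra with a map to $A/t$ has a localisation that is an \'etale neighbourhood.

\begin{lem}[Hensel]\label{lem:hensel}
An \'etale neighbourhood $A\to B$ induces an isomorphism $A^\dagger\cong B^\dagger$.
\end{lem}
\begin{proof}
Passing to quotients in \eqref{eq:i1} and \eqref{eq:i2}, we see that for every $A$ and $b\in A$ the extensions
\[
\text{(i)}\quad A\to A[(1-tb)^{-1}],\qquad\qquad\text{(ii)}\quad A\to A[y]/(y-ty^2-b)
\]
do not change $A^\dagger$. In particular $A^\dagger=0$ if $t$ is a unit. Suppose that $f-f^2=tb$ in $A$. After (ii) we have $(f-ty)(f-1+ty)=0$, and after inverting $1-2ty$ the two factors are comaximal. So, without changing $A^\dagger$, we can split $A$ into a factor where $f\in tA$ and a factor where $f\in1+tA$.

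Next, we treat the \'etale neighbourhoods
\[
\text{(iii)}\quad A\to B=A[T,(TF')^{-1}]/(F),\qquad F\text{ monic},\quad F\equiv T^n(T-1)\bmod t,\quad n\ge1 .
\]
By Lemma \ref{lem:division}, we may check that $A^\dagger\cong B^\dagger$ after a finite faithfully flat base change. So assume $F=\prod_{i=0}^n(T-\zeta_i)$. Each $\zeta_i^n$ is idempotent modulo $t$. Extensions (i) and (ii) are stable under base change, so we may split $A$ as above. We may thus assume that $A/t\ne0$, that $\zeta_0\equiv1$, and that the other $\zeta_i$ are nilpotent modulo $t$. By (i), we may assume that $\zeta_0$ and all $\zeta_0-\zeta_i$, $i>0$, are units. Then $B=A\times B'$ with $t$ a unit in $B'$, whence $B^\dagger=A^\dagger$.

Gabber's criterion \cite[Tag 09XI]{Stacks} says that $(A,t)$ is henselian if $1+tA$ consists of units and every $F$ as in (iii) has a root in $1+tA$. Hence adjoining all extensions (i) and (iii), and repeating countably often, yields a henselian pair. It follows that any \'etale neighbourhood $B$ of $A$ maps to a finite tower $A'$ of such extensions of $A$. In turn, $A'$ is an \'etale neighbourhood of $B$, so it maps to such a tower $B'$ over $B$. In $A^\dagger\to B^\dagger\to A'^\dagger\to B'^\dagger$, both composites of two consecutive maps are bijective. So all three maps are.
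\end{proof}

\section{Completeness in positive characteristic}\label{sec:positive}

Let $\Lambda=\Z/N$, and let $H_m$ be the henselisation of $P_m$ along $(t)$, the colimit of its \'etale neighbourhoods. Lemma \ref{lem:hensel} gives homomorphisms $H_m\to O_m$ that commute with substitution in the polynomial variables. We show that they are bijective, so that every diagram is provably an algebraic function.

We use two known results. First, over $\mathbb F_p$ the coefficientwise product of two algebraic power series in several variables is algebraic \cite{SW}. Second, for $N=p$ prime, every element of $\widehat P_m$ algebraic over $P_m$ lies in $H_m$. This follows from Artin approximation \cite[Approximation for henselian pairs]{Stacks}: a root in $\widehat P_m$ is a limit of roots in $H_m$, and a nonzero polynomial has finitely many roots in a domain.

\begin{lem}\label{lem:laurent}
Every $F\in H_{m+2}$, with last variables $y,z$, can be written as $(yz-1)q+f(y)+zg(z)$ with $q\in H_{m+2}$ and $f,g\in H_{m+1}$.
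\end{lem}
\begin{proof}
Henselisation commutes with quotients, and a map of $\Z/N$-modules is surjective if it is so modulo each prime factor of $N$. So assume that $N=p$. The part of $F$ whose monomials have $\deg_y\ge\deg_z$ is the coefficientwise product of $F$ with a rational series, hence is algebraic. Thus $F=G(yz,y)+zG'(yz,z)$ with $G,G'\in\widehat P_{m+2}$ algebraic, hence in $H_{m+2}$. Modulo $yz-1$, this is $G(1,y)+zG'(1,z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Call a diagram in $O_m$ \emph{algebraic} if it is in the image of $H_m$. By (R3), $\id=(1-ty)^{-1}$ is algebraic. Every diagram with one input arises from $\id$ by permuting outputs and postcomposing with generators. We check that each generator preserves algebraic diagrams.

The generators $u,\mu,w,c,e_r$ act by substitution, and $\y$ multiplies by a new variable. For $\sigma$, the element $y_1f(y_1)-y_2f(y_2)$ is divisible by $y_1-y_2$ in the henselisation. By Lemma \ref{lem:division}, we can cancel $y_1-y_2$ in the last identity of (R3), so $\sigma f$ is algebraic. For $\delta$, write $F$ as in Lemma \ref{lem:laurent}. Then $\delta F=f(0)$ by (R1).

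Finally, we express $\varepsilon$ through the other generators. The diagram $a^Nf$ is the coefficient of $z_1\cdots z_N$ in $f(y+z_1+\dots+z_N)$. By (R3), $f(y+z)=\sum_{k\le N}f_k(y)z^k+z^{N+1}g$. Since $(z_1+\dots+z_N)^{N+1}$ lies in the ideal generated by the $z_i^2$, that coefficient is $N!\,f_N=0$. So $a^N=0$. By (R3) again, $\id=\sum_{k<N}(a^\dagger)^kuvS^k+(a^\dagger)^NS^N$. Inserting this in the first input of $\varepsilon$ and using (R1), we get
\[
\varepsilon=\sum_{k<N}vS^k\otimes va^k .
\]

Hence $H_m\to O_m$ is surjective. The map $H_m\to\widehat P_m$ is faithfully flat, so it stays injective modulo every ideal of $P_m$. It factors through $O_m$, so $A^\dagger\to\widehat A$ is injective for every $A$. Lemma \ref{lem:reduction} concludes the proof.
\end{proof}

\section{Completeness in characteristic zero}\label{sec:zero}

Now let $\Lambda=\Q$. Kernels of diagrams are no longer algebraic, and we study the obstruction to completeness directly:
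\[
I(A):=\ker(A^\dagger\to\widehat A),\qquad I_m:=I(P_m).
\]
We will show that $I_m$ contains no solutions of a certain class of differential equations, and that every diagram solves an equation of this class. Completion also satisfies Lemmas \ref{lem:division} and \ref{lem:hensel}, as one sees modulo each power of $t$. So the isomorphisms in those lemmas pass to the kernel and to the cokernel of $A^\dagger\to\widehat A$.

\begin{lem}[Flatness]\label{lem:flat}
If $A=P_m/\mathfrak a$, then $I(A)=I_m\otimes_{P_m}A$. This is a flat $A$-module, on which $t$ acts bijectively.
\end{lem}
\begin{proof}
Let $G(A)$ be either $A^\dagger$ or the cokernel of $A^\dagger\to\widehat A$. We prove by induction on $m$ that $G(P_m)$ is flat, that is, that $\mathrm{Tor}_i(P_m/\mathfrak p,G(P_m))=0$ for all $i>0$ and all primes $\mathfrak p\neq0$. The element $t$ is injective on $G(P_m)$, and $G(P_m)/t$ is $P_m/t$ or $0$. This settles the case $t\in\mathfrak p$.

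Otherwise, pick $p\in\mathfrak p$ not divisible by $t$. If $p$ is constant modulo $t$, it acts invertibly on $G(P_m)$ by Lemma \ref{lem:hensel}, and we are done; this covers $m=0$. If not, after scaling and a linear change of the $y_i$, its reduction $\bar p$ modulo $t$ is monic in $y:=y_m$. The scheme of factorisations $p=gg'$, with $g$ monic of degree $\deg_y\bar p$ and $\deg_yg'\le\deg_yp-\deg_y\bar p$, is \'etale over $P_{m-1}$ along $(\bar p,1)$. Indeed, its differential there is $(\dot g,\dot g')\mapsto\dot g+\bar p\dot g'$. So over an \'etale neighbourhood $B$ of $P_{m-1}$ we have $p=gg'$ with $g$ monic and $g'\in1+tB[y]$.

The module $G(B)=G(P_{m-1})$ is flat over $P_{m-1}$, hence over the \'etale algebra $B$. Also $G(P_m)=G(B[y])$, and $g'$ acts invertibly on it. By flat base change, our Tor group is $\mathrm{Tor}_i^{B[y]}(M,G(B[y]))$ for $M:=(B[y]/\mathfrak p)[1/g']$, which is killed by $g$. By Lemma \ref{lem:division}, $g$ is injective on $G(B[y])$, with quotient $G(B)\otimes_BB[y]/(g)$. This is flat over $B[y]/(g)$, so the Tor group vanishes.

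In the exact sequence $0\to I_m\to O_m\to\widehat P_m\to\mathrm{coker}\to0$, the last three modules are therefore flat. So $I_m$ is flat, and the sequence stays exact after tensoring with $A$. Finally, if $f\in I_m$ then $f|_{t=0}=0$ by Lemma \ref{lem:states}, so $f=tS_tf$ with $S_tf\in I_m$.
\end{proof}

Let $X$ be separated and of finite type over $\Q[t]$, and $F$ a quasi-coherent sheaf. For an affine open $U$, write $I(U):=I(\cO(U))$ and $(F\otimes I)(U):=F(U)\otimes_{\cO(U)}I(U)$. By Lemma \ref{lem:flat}, this is exact in $F$ and commutes with direct image along closed immersions. By Lemma \ref{lem:division}, it commutes with direct image along all finite maps.

\begin{lem}[Gluing]\label{lem:gaga}
This defines a sheaf $F\otimes I$, with no higher cohomology on affine opens. If $X$ is projective over $A$, then
\begin{equation}\label{eq:gaga}
R\Gamma(X,F)\otimes_AI(A)\cong R\Gamma(X,F\otimes I).
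\end{equation}
\end{lem}
\begin{proof}
We first prove \eqref{eq:gaga} for $\Pj^1_A$, reading both sides as \v Cech complexes for the standard cover. For $F=\cO(-1)$ both are acyclic, by \eqref{eq:i3}. For the structure sheaf of the zero section, both are $I(A)$. The exact sequences relating $\cO(k-1)$, $\cO(k)$ and that sheaf give all $\cO(k)$. Every quasi-coherent $F$ has a left resolution by direct sums of these. Both complexes are exact in $F$ and have bounded length, so the claim follows.

Let $f,g\in A$ be comaximal. Applying this to sheaves on the section $[f:g]$ of $\Pj^1_A$, we find that the augmented \v Cech complex of the cover $D(f),D(g)$ is exact. Consider a cover $D(f_1),\dots,D(f_n)$ with $\sum_ib_if_i=1$, and put $g:=\sum_{i<n}b_if_i$. By the case of two opens, it suffices to prove exactness after restricting to $D(f_n)$, $D(g)$ and $D(gf_n)$. On each of these, some member of the cover is redundant. The augmented complex is then the cone of a map between two such complexes with $n-1$ members, and we conclude by induction. Cartan's criterion \cite[Tag 01EW]{Stacks} now gives the first assertion.

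For \eqref{eq:gaga}, the case of $(\Pj^1)^n_A$ follows by treating one factor at a time. The symmetrisation map $\nu:(\Pj^1)^n\to\Pj^n$ is finite and flat, and the trace makes $F$ a direct summand of $\nu_*\nu^*F$. This gives $\Pj^n_A$, and hence its closed subschemes.
\end{proof}

\begin{lem}[Change of marking]\label{lem:marking}
Let $t,\tau$ be nonzerodivisors of $A$ such that $\tau$ divides $t$ and $t$ divides a power of $\tau$. Then $(A,t)\to(A,\tau)$ induces isomorphisms on $(-)^\dagger$ and on $I$.
\end{lem}
\begin{proof}
The marked algebra $(P_m,t^2)$ is presented by $P_m[y]/(y^2-t)$. By Lemma \ref{lem:division}, the map $(P_m,t^2)^\dagger\to(P_m,t)^\dagger$ is the operation \eqref{eq:i4}, so it is bijective. Passing to quotients, squaring the marking never changes $A^\dagger$. For a large power $k$ of $2$, consider $(A,t^k)\to(A,\tau^k)\to(A,t)\to(A,\tau)$. Both composites of two consecutive maps induce isomorphisms, so all three maps do. The completions also agree.
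\end{proof}

By (R5), the partial derivatives make $O_m$ a module over the Weyl algebra $D$ of $P_m$, and $I_m$ is a submodule. The differential of $\Omega^\bullet_{P_m}\otimes O_m$ descends to $\Omega_A^\bullet\otimes_AA^\dagger$ and to $\Omega_A^\bullet\otimes_AI(A)$, where forms are taken over $\Q$. By the chain rule, it is natural for all morphisms of marked algebras.

Given $\varphi:X\to\Pj^1$, put $X^\circ:=\varphi^{-1}(\A^1)$. For affine $U$, define the complex
\[
\cC(U,\varphi):=\big(\Omega^\bullet(U^\circ)\otimes_{\cO(U)}I(U),\ \dd+\dd\varphi\wedge\big).
\]
We call $(X,t,\varphi)$ \emph{good} if $X$ is smooth and connected, $t\ne0$, $X^\circ\neq\emptyset$, and the zeros of $t$ and the poles of $\varphi$ together form a divisor with simple normal crossings.

\begin{prop}[Poincar\'e lemma]\label{prop:poincare}
If $(X,t,\varphi)$ is good, the complex of sheaves $\cC(-,\varphi)$ on $X$ is acyclic.
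\end{prop}
\begin{proof}
The idea is to contract a neighbourhood of $t=0$ along its smallest coordinates.

\emph{Coordinates.} Where $t$ is a unit, $I=0$. Near any other point, take a small affine $U=\mathrm{Spec}\,A$ with \'etale coordinates $x_1,\dots,x_n$, such that $t$ is a unit times $x_1^{a_1}\cdots x_r^{a_r}$ with all $a_i>0$. We may arrange that $\varphi$ is regular, or that $1/\varphi$ is a unit times a monomial $x^b$ in coordinates vanishing at the point. In the second case, we absorb the unit into a coordinate by adjoining a root of it and shrinking $U$. This is harmless, since the trace makes $\cC(U,\varphi)$ a direct summand of the complex of a finite \'etale cover. So assume that $\varphi$ is regular or $\varphi=x^{-b}$. We show that $\cC(U,\varphi)$ is acyclic.

\emph{Subdivision.} Let $U'\subseteq U\times\Pj^{r-1}$ be the closure of the graph of $[x_1^{-1}:\dots:x_r^{-1}]$. The intersections of its standard charts are the spectra $U_J$ of
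\[
A_J:=A[\,x_i/x_j: i\in J,\ j\le r\,]\subseteq A[1/t],\qquad\emptyset\ne J\subseteq\{1,\dots,r\}.
\]
Since $t$ is invertible on $I$, we have $\cC^k(U_J,\varphi)=\Omega^k(U^\circ)[1/t]\otimes_{A_J}I(A_J)$. Apply \eqref{eq:gaga} to the direct image of $\Omega^k(U^\circ)[1/t]$ along $U[1/t]\subseteq U'$. It shows that $\cC(U,\varphi)$ is quasi-isomorphic to the total \v Cech complex of the $\cC(U_J,\varphi)$. It suffices to show that each of these is acyclic.

Fix $J$, and let $\tau$ be one of the $x_i$ with $i\in J$. In $A_J$, the element $\tau$ divides $t$ and every $x_i$ with $i\in J$, and $t$ divides $\tau^{a_1+\dots+a_r}$. By Lemma \ref{lem:marking}, we may mark $A_J$ with $\tau$.

\emph{Scaling.} Let $B$ be an \'etale neighbourhood of $A_J[s]$, and let $\lambda\in B$. Consider the map $\mathrm{Spec}\,B\to\A^n$ with coordinates $\lambda x_i$ for $i\in J$, and $x_j$ otherwise. Modulo $\tau$ it agrees with $(x_1,\dots,x_n)$. Since $U\to\A^n$ is \'etale, after enlarging the neighbourhood $B$ it lifts to a homomorphism $A\to B$ congruent to the structure map modulo $\tau$. By flatness, $A_J=A\otimes_{\Q[x]}\Q[x][x_i/x_j]$. So the lift extends to $A_J$, by sending $x_i/x_j$ to itself if $j\in J$, and to $\lambda x_i/x_j$ otherwise. We get a morphism of marked algebras $\Phi:A_J\to B$ with $\Phi(\tau)=\lambda\tau$.

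Two lifts through an \'etale map that agree modulo $\tau$ agree after inverting an element congruent to $1$. Hence, on a fibre $s=s_0$ where $\lambda=1$, the morphism $\Phi$ induces the identity of $\cC(U_J,\varphi)$, under the identifications of Lemma \ref{lem:hensel}.

\emph{First case: $\varphi$ is regular, or $b_i=0$ for all $i\in J$.} Take $\lambda=s$. Then $\eta:=\Phi(\varphi)-\varphi$ lies in $\tau B$. The image of $e_1h$ under $t\mapsto\eta$ is a unit $e^\eta$ of $B^\dagger$ with $\dd e^\eta=e^\eta\dd\eta$, by (R5). So $e^\eta\Phi$ is a chain map
\[
\cC(U_J,\varphi)\to\cC(\mathrm{Spec}\,B,\varphi)=\cC(U_J\times\A^1,\varphi).
\]
Its restriction to $s=1$ is an automorphism. Its restriction to $s=0$ is zero, since there $\Phi$ factors through $A_J/\tau$, and $I(A_J/\tau)=0$. By the rules for $\int$, the operator $\partial_s$ on $I(A_J[s])$ is split surjective with kernel $I(A_J)$. So pullback along $U_J\times\A^1\to U_J$ is a quasi-isomorphism, and both restrictions induce its inverse on cohomology. Therefore the cohomology of $\cC(U_J,\varphi)$ vanishes.

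\emph{Second case: $\varphi=x^{-b}$ and $\beta:=\sum_{i\in J}b_i>0$.} Now $\tau$ divides $x^b$. So there is an \'etale neighbourhood $B$ with an element $\lambda\equiv1\bmod\tau$ such that $\lambda^\beta(1+sx^b)=1$. After localising, $\lambda=1$ on $s=0$. We have $\Phi(\varphi)=\varphi+s$. Thus the identity of $\cC(U_J,\varphi)$ factors through $\cC(U_J\times\A^1,\varphi+s)$. This last complex is acyclic, because $1+\partial_s$ is invertible on $I(A_J[s])$ by (R5).
\end{proof}

It remains to find differential equations for diagrams. We use the standard formalism of algebraic $D$-modules: direct images $\pi_+$, preservation of holonomicity, duality $\mathbb D$, and the projection formula \cite[Chapters 1--3]{HTT}.

\begin{dfn}
A module over a Weyl algebra is \emph{elementary} if it is $H^0\pi_+(\cO_Ye^\varphi)$, for a smooth affine $\Q$-variety $Y$, a morphism $\pi$ from $Y$ to affine space, and a regular function $\varphi$ on $Y$.
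\end{dfn}

Elementary modules are holonomic, hence of finite length.

\begin{lem}\label{lem:elementary}
Every element of $O_m$ lies in the image of a $D$-linear map from an elementary module.
\end{lem}
\begin{proof}
By (R5), the bijection $f\mapsto fh$ carries the ladder action on $O_m$ to the action of $D$. So it suffices to prove the statement for the ladder action, on all the $O_{n,m}$. We use induction on a diagram, after eliminating $\delta$ and $\sigma$ by (R5).

For the generators in the table of (R6), take $\cO e^\varphi$ on affine space. This also covers $\y=a^\dagger u$. For $e_r$, the label rules give $(\partial_x-r)e_r=0$, so we take $\varphi=rx$. For $h$, take $Y=\A^2\times\mathbb G_m$ and $\varphi=xz+y/z$. As a module over the Weyl algebra in $x,y$, the module $\cO(Y)e^\varphi$ is generated by $e^\varphi$ with the single relation $\partial_x\partial_y=1$. Its direct image is the quotient by the image of $z\partial_z$, which adds the relation $x\partial_x=y\partial_y$. Both relations hold for $h$ by (R6).

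For $f\otimes g$, take the external product $M_f\boxtimes M_g$ of modules chosen for $f$ and $g$. For $fg$, let $x_i$ be the inputs of $f$ and $y_i$ the outputs of $g$. By associativity of composition, the map from $M_f\boxtimes M_g$ given by composing kills the images of $\partial_{y_i}-x_i$ and of $\partial_{x_i}-y_i$. So it factors through $H^0$ of the direct image of $(M_f\boxtimes M_g)\,e^{-\sum_ix_iy_i}$ along the projection that forgets the $x_i$ and $y_i$. This module is elementary, because direct images along affine maps are right exact and compose.
\end{proof}

The last ingredient is Mochizuki's decomposition theorem, conjectured by Kashiwara \cite{Moc}:
\begin{quote}
\emph{If $\pi$ is a projective morphism of smooth quasi-projective complex varieties and $M$ is a semisimple algebraic holonomic $D$-module, then $\pi_+M\cong\bigoplus_iH^i(\pi_+M)[-i]$, and each $H^i(\pi_+M)$ is semisimple.}
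\end{quote}
If $\pi$ and $M$ are defined over $\Q$, both conclusions descend to $\Q$, since Ext groups of coherent $D$-modules commute with extension of scalars.

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
By Lemmas \ref{lem:reduction} and \ref{lem:flat}, it suffices to show that $I_m=0$. Write $\A:=\mathrm{Spec}\,P_m$.

Let $\pi:X\to\A$ be projective, with $(X,t,\varphi)$ good. Let $\cE_{X,\varphi}$ be the direct image on $X$ of $\cO_{X^\circ}e^\varphi$. This module is simple, and remains so on each component of $X_{\mathbb C}$. Indeed, near a pole, where \'etale locally $\varphi=x^{-b}$, a nonzero submodule contains some $x^ke^\varphi$. Applying $x_i\partial_i$ with $b_i>0$ shows that it contains $x^{k-b}e^\varphi$, and hence everything. So $\cE_{X,\varphi}$ is the minimal extension from $X^\circ$, and its dual is $\cE_{X,-\varphi}$. By duality for projective maps and the projection formula, we have, up to shifts,
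\[
R\mathrm{Hom}_D(\pi_+\cE_{X,\varphi},I_m)\cong R\Gamma\big(\A,\mathrm{DR}(\pi_+\cE_{X,-\varphi}\otimes I_m)\big)\cong R\Gamma\big(X,\mathrm{DR}(\cE_{X,-\varphi}\otimes\pi^*I_m)\big).
\]
The tensor products and the inverse image need not be derived, as $I_m$ is flat. The last complex maps naturally to $R\Gamma(X,\cC(-,-\varphi))$, and this map is a quasi-isomorphism by \eqref{eq:gaga}, applied in each degree of forms. Proposition \ref{prop:poincare} then gives
\begin{equation}\label{eq:vanish}
R\mathrm{Hom}_D(\pi_+\cE_{X,\varphi},I_m)=0 .
\end{equation}

Suppose that $I_m\ne0$. By Lemma \ref{lem:elementary}, it has a simple submodule $M$ that is a composition factor of some $H^0\pi_+(\cO_Ye^\varphi)$. Since $t$ is injective on $I_m$, the module $M$ is not supported on $t=0$. So we may replace $Y$ by its open subset $t\ne0$. By resolution of singularities, $Y$ is a dense open subset of a smooth $X$, projective over $\A$, such that $\varphi$ extends to $X\to\Pj^1$ and $X\setminus Y$ has simple normal crossings. This divisor contains the zeros of $t$ and the poles of $\varphi$.

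On $X^\circ$, filter the direct image of $\cO_Y$ by the number of boundary components along which poles are allowed. The graded pieces are sums of direct images of $\cO_{Z^\circ}$. Here $Z$ ranges over the connected components of $X$ and of the intersections of boundary components that are not poles of $\varphi$. Twisting by $e^\varphi$ and extending along the affine inclusion $X^\circ\subseteq X$ are exact. So the direct image of $\cO_Ye^\varphi$ on $X$ is an iterated extension of the direct images of the $\cE_{Z,\varphi}$.

It follows that $M$ is a composition factor of $H^i(\pi|_Z)_+\cE_{Z,\varphi}$ for some $Z$ and $i$. The function $t$ does not vanish identically on $Z$, since $M$ is not supported on $t=0$. Hence $(Z,t,\varphi)$ is good. By the decomposition theorem, $M[-i]$ is a direct summand of $(\pi|_Z)_+\cE_{Z,\varphi}$. Then \eqref{eq:vanish} gives $\mathrm{Hom}_D(M,I_m)=0$, which contradicts $M\subseteq I_m$.
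\end{proof}

\begin{remark}
The calculus of \cite{dF} allows arbitrary sequences as labels of $Z$ spiders. No effective completeness theorem is possible in that generality, even with one additional computable label. Let $k_1,k_2,\dots$ be a computable enumeration of an undecidable set $K$ of positive integers. Let $B$ be the union of blocks $\{n_i,n_i+k_i,n_i+2k_i\}$, where $n_i$ is $2k_i+1$ plus twice the largest element of the earlier blocks. Then $B$ is decidable, and its only nonconstant three-term arithmetic progressions are the blocks. With the extra generator $y^n\mapsto[n\in B]$, we can build the effect $y^n\mapsto[n,n+k,n+2k\in B]$ for each $k\ge1$. It is zero exactly when $k\notin K$. So the valid equations are not recursively enumerable.
\end{remark}

\section*{Conclusion}

Theorem \ref{thm:main} takes completeness of the ZW calculus from finite dimensions to Fock space, over every field. We leave three questions open.
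\begin{enumerate}
\item \emph{All commutative rings.} Over rings such as $\Z$, we prove completeness only in finite dimensions. The proof of (b) uses that kernels are algebraic, and that of (c) uses integration. Neither is available over $\Z$.
\item \emph{The original generators alone.} The theorem covers all valid equations between diagrams in the bosonic generators of \cite{Had}, but their derivations may pass through the auxiliary generators. We do not know whether this can be avoided.
\item \emph{A small set of rules.} The sets $E$ and $E'$ can be written out by following Section \ref{sec:rules}, but they are large and redundant. We have not looked for a minimal presentation like that of \cite{dVV}.
\end{enumerate}

\end{document}
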